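# On Weighted Projective Degenerations of Projective Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Markov tree to every dimension. Six trees of Markov type combine to an explicit set of weighted projective degenerations of $\mathbb P_n$ that is closed under mutation. For $n\ge 4$ it contains new infinite series, with up to $\lfloor (n+1)/3\rfloor$ independent Markov triples. We also derive Markov type equations for all weighted projective degenerations of $\mathbb P_n$.

## 1. Introduction

This note concerns the weighted projective spaces that are degenerations of $\mathbb P_n$, $n\ge2$. By a *degeneration* we mean the special fiber of a flat projective family over a smooth pointed complex curve whose other fibers are isomorphic to $\mathbb P_n$.

For $n=2$, Hacking and Prokhorov [HP], building on Manetti [Ma], showed that these are the planes $\mathbb P(x^2,y^2,z^2)$ with $x^2+y^2+z^2=3xyz$. They form the vertices of the Markov tree, whose edges are represented by the $\mathbb C^*$-surfaces classified by Hausen, Király and Wrobel [HKW]. For $n=3$, DeVleming [DeV] proposed a list of two series; see also Chen and Lee [CL]. For $n\ge4$, DeVleming, Li and Torres [DLT] obtained two infinite series and two further examples, all by cone constructions.

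For $w\in\mathbb Q_{>0}^r$, let $h(w)$ be the least common denominator of the entries, and let $\mathbb P(w)$ be the weighted projective space with weights $h(w)w$. The *normalized weight vector* of a well formed $\mathbb P(a_0,\dots,a_n)$ is the rational multiple of $a$ whose entries sum to $n+1$. Vectors are considered up to permutation.

Each line of the following table defines a tree of triples. One starts with the solution $(1,1,1)$ and repeatedly replaces an unknown by the second root of the equation. The *base* is the triple belonging to the starting solution.

| base | equation | triples of the tree |
|---|---|---|
| $(1,1,1)$ | $x^2+y^2+z^2=3xyz$ | $(x^2,y^2,z^2)/(xyz)$ |
| $(1,1,2)$ | $x^2+y^2+2z^2=4xyz$ | $(x^2,y^2,2z^2)/(xyz)$ |
| $(1,1,3)$ | $x^2+y^2+3=5xy$ | $(x^2,y^2,3)/(xy)$ |
| $(\frac12,\frac12,1)$ | $x^2+y^2+2z^2=4xyz$ | $(x^2,y^2,2z^2)/(2xyz)$ |
| $(\frac12,\frac12,3)$ | $x^2+y^2+6=8xy$ | $(x^2,y^2,6)/(2xy)$ |
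| $(\frac13,\frac23,1)$ | $x^2+2y^2+3z^2=6xyz$ | $(x^2,2y^2,3z^2)/(3xyz)$ |

The *roots* are the following vectors, filled up with ones to length $n+1$:
$$\rho_0=(1,\dots,1),\qquad \rho_1=(\tfrac12,\tfrac12,2,1,\dots,1),$$
$$\rho_2=(\tfrac12,\tfrac12,\tfrac13,\tfrac23,3,1,\dots,1),\qquad \rho_3=(\tfrac1{21},\tfrac27,\tfrac12,\tfrac76,3,1,\dots,1).$$
Choose pairwise disjoint triples of entries of a root, each of them a base, and replace each by any member of its tree. The resulting vector falls into *blocks*:

- the chosen triples;
- the remaining pairs $(\frac12,\frac12)$ and $(\frac13,\frac23)$, and the first four entries of $\rho_3$;
- the remaining integral entries, taken singly.

We call it a *Markov vector* if the least common denominators of the blocks are pairwise coprime.

**Theorem 1.1.** *For every Markov vector $w$ of length $n+1$, the space $\mathbb P(w)$ is well formed and is a degeneration of $\mathbb P_n$.*

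The two series of [DLT] come from $\rho_0$ with one triple and from $\rho_1$ with the triple $(\frac12,\frac12,1)$. Their two further examples are $\rho_2$ and $\rho_3$. In dimension four, $\mathbb P(\rho_2)=\mathbb P(2,3,3,4,18)$ turns out to lie in two new infinite series:
$$\mathbb P(2x^2,2y^2,4z^2,xyz,xyz),\qquad x^2+y^2+2z^2=4xyz,$$
$$\mathbb P(3x^2,3y^2,18,2xy,4xy),\qquad x^2+y^2+6=8xy.$$
They contain $\mathbb P(2,15,15,18,100)$ and $\mathbb P(3,14,18,28,147)$. Unlike the cones of [DLT], these two have no integral normalized weight. In dimension $3m-1$, any $m$ Markov triples with pairwise coprime products give a degeneration.

A *mutation* of $w$ is given by a set $I$ of at least two indices and an index $p\notin I$. With $\kappa:=\sum_{i\in I}w_i/w_p$, it replaces $w_i$ by $w_i/\kappa$ for $i\in I$ and $w_p$ by $\kappa w_p$. This is the effect on the weights of a mutation of simplices [CGKN]. For $n=2$ it is the mutation of Markov triples.

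**Theorem 1.2.** *Let $w'$ be the normalized weight vector of a weighted projective degeneration of $\mathbb P_n$. If $w'$ is a mutation of a Markov vector, then $w'$ is a Markov vector. In particular, this covers everything reached from $\mathbb P_n$ by mutations through weighted projective degenerations.*

The third result applies to arbitrary weighted projective degenerations.

**Theorem 1.3.** *Let $w$ be the normalized weight vector of a weighted projective degeneration of $\mathbb P_n$. Then there are pairwise coprime positive integers $k_{ij}=k_{ji}$, one for each pair $i\ne j$, such that $w_i$ has denominator $\prod_{j\ne i}k_{ij}$ and*
$$\sum_i w_i=n+1,\qquad \sum_{i<j}k_{ij}^2w_iw_j=\binom{n+1}2,\qquad \prod_iw_i\cdot\prod_{i<j}k_{ij}=1.$$
*If for each $i$ at most one $k_{ij}$ differs from one, then $w$ is $\rho_0$, $\rho_1$ or $\rho_2$.*

For threefolds with transversal $A$-singularities, the second equation corresponds to the Hilbert identity of [CL].

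These results fall short of a complete classification. We do not prove that every weighted projective degeneration of $\mathbb P_n$ comes from a Markov vector. For $n=3$, that statement is DeVleming's conjecture.

## 2. Limits of graded algebras

We work with section rings, because degenerations can then be combined by tensor products. All algebras in this section are finitely generated and positively graded.

**Construction 2.1.** For $w\in\mathbb Q_{>0}^r$, let $R(w)\subseteq\mathbb C[T_1,\dots,T_r]$ be spanned by the monomials $T^c$ with $\langle w,c\rangle\in\mathbb Z$, graded by $\deg T^c=\langle w,c\rangle$. Then $\operatorname{Proj}R(w)=\mathbb P(w)$. If $h(w)$ and $h(w')$ are coprime, then
$$R(w,w')=R(w)\otimes R(w').$$
Indeed, a sum of two fractions with coprime denominators is integral only if both are.

We call $R$ a *limit* of $R'$ if there is a flat family of graded algebras over a smooth pointed curve with special fiber $R$ and all other fibers isomorphic to $R'$.

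**Lemma 2.2.** *Let $R$ be a limit of $R'$.*

1. *For every graded algebra $A$, the algebra $R\otimes A$ is a limit of $R'\otimes A$.*
2. *If $R'$ is a limit of $R''$, then so is $R$.*

*Proof.* For (1), tensor the family with $A$.

For (2), write $R$ as a quotient of a graded polynomial ring $P$. Let $\mathcal H$ be the Hilbert scheme of graded quotients of $P$ with the Hilbert function of $R$; see [HS]. Let $O',O''\subseteq\mathcal H$ be the sets of quotients isomorphic to $R'$ and $R''$.

Homogeneous generators of the special fiber of a family lift to generators of the nearby fibers. Thus $[R]\in\overline{O'}$ and $O'\subseteq\overline{O''}$. The set $O''$ is constructible, being the image of the variety of graded surjections $P\to R''$. Hence there is a smooth pointed curve mapping the special point to $[R]$ and all other points into $O''$. ∎

**Lemma 2.3.** *Let $\mathbb P(a)$ and $\mathbb P(b)$ be well formed. Suppose that a flat projective family $\mathcal Y\to C$ over a smooth pointed curve has special fiber $Y=\mathbb P(a)$ and all other fibers isomorphic to $\mathbb P(b)$. Then $h:=\sum a_i/\sum b_i$ is an integer and $R(a/h)$ is a limit of the polynomial ring $R(b)$.*

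*Proof.* After a finite base change and shrinking $C$, the family is trivial off the special point. The total space is normal. Let $D$ be the closure of a Weil divisor representing $\mathcal O_{\mathbb P(b)}(1)$ there. Since all fibers are integral, $D$ generates $\operatorname{Cl}(\mathcal Y)$ modulo pullbacks from $C$.

The family is projective, so $D$ is $\mathbb Q$-Cartier and relatively ample. Near $Y$ we have $K_{\mathcal Y}\sim-(\sum b_i)D$. Restricting to $Y$ and using $\operatorname{Cl}(Y)=\mathbb Z$ shows that $D|_Y$ has class $\mathcal O_Y(h)$. In particular, $h\in\mathbb Z$.

By inversion of adjunction, $\mathcal Y$ is log terminal near $Y$ [KM, Theorem 5.50]. Hence the sheaves $\mathcal O(jD)$ are Cohen–Macaulay [KM, Corollary 5.25] and restrict to $\mathcal O_Y(jh)$. The latter have no higher cohomology for $j\ge0$. By cohomology and base change, the relative section ring of $D$ is the desired family. ∎

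## 3. Surfaces of Markov type

This section shows that each triple of a tree is a limit of its base. The proof uses the method of [HP], where the three equations in $x,y,z$ occur. For degenerations of $\mathbb P(1,1,m)$, see also [MZ].

Write a base as $m/d$ with $m=(m_0,m_1,m_2)$ primitive and ascending, and set $s:=m_0+m_1+m_2$. The $m_i$ are pairwise coprime and $d$ divides $m_2$. Call an index $p$ *mutable* if $m_p$ divides $s$. The only exceptions are $p=2$ for $m=(1,1,3)$ and for $m=(1,1,6)$.

The tree consists of the triples
$$w=\frac{(m_0k_0^2,\ m_1k_1^2,\ m_2k_2^2)}{d\,k_0k_1k_2},\qquad m_0k_0^2+m_1k_1^2+m_2k_2^2=s\,k_0k_1k_2 .$$
Here $k$ arises from $(1,1,1)$ by the following replacements at mutable indices $p$, where $\{i,j,p\}=\{0,1,2\}$:
$$k_p\ \mapsto\ k_p'=\frac{s}{m_p}k_ik_j-k_p=\frac{m_ik_i^2+m_jk_j^2}{m_pk_p}.\tag{1}$$
On $w$, this is the mutation with $I=\{i,j\}$ and $\kappa=k_p'/k_p$.

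**Lemma 3.1.** *For every triple $w$ of a tree, the following hold.*

1. *The numbers $m_ik_i$ are pairwise coprime, and $\gcd(k_p,k_p')=1$ for mutable $p$.*
2. *We have $h(w)=d\,k_0k_1k_2$. The numbers $\sum w_i$ and $h(w)\prod w_i$ are constant on the tree.*
3. *If $\ell^e>1$ is the exact power of a prime $\ell$ in $h(w)$, then two entries of $w$ have denominator divisible by $\ell^e$ and the third has denominator prime to $\ell$.*

*Proof.* By (1), a prime dividing $k_p'$ and $m_ik_i$ divides $m_jk_j$. Coprimality of the $m_ik_i$ follows by induction. Also by induction, $k_p\equiv\pm1$ modulo $s/m_p$. Hence $k_p$ is prime to $(s/m_p)k_ik_j=k_p+k_p'$.

The first assertion gives $h(w)=d\,k_0k_1k_2$. Moreover, $\sum w_i=s/d$ and $h(w)\prod w_i=m_0m_1m_2/d^2$.

Finally, since $d\mid m_2$, the prime $\ell$ divides exactly one of the numbers $m_pk_p$. For this index, $\ell^e$ divides $m_pk_p^2$. ∎

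**Proposition 3.2.** *Let $w$ be a triple in the tree with base $b$. Then $R(w)$ is a limit of $R(b)$.*

*Proof.* Set $a_i:=m_ik_i^2$ and $Y:=\mathbb P(a)$. This plane is well formed by Lemma 3.1. We deform it to $\mathbb P(m)$.

Let $p$ be mutable. The $p$-th toric fixed point has type $\frac1{a_p}(a_i,a_j)$, and $a_i+a_j=m_pk_pk_p'$. Thus it is the quotient of
$$V(UV-Z^{m_pk_p})\subseteq\mathbb C^3$$
by $\mu_{k_p}$, acting with weights $(a_i,-a_i,k_p')$. These weights are prime to $k_p$, so the action is free off the origin. The invariant equation
$$UV=(Z^{k_p}-t)^{m_p}$$
defines a $\mathbb Q$-Gorenstein deformation of the singularity. For $t\neq0$, this hypersurface has Euler number $k_p$. It is smooth apart from $k_p$ points of type $A_{m_p-1}$, which form one orbit. So the quotient has Euler number one and a single point of type $A_{m_p-1}$.

If $p$ is not mutable, then $k_p=1$ and $m_p\in\{3,6\}$. The other two weights are squares prime to $m_p$, so the point has type $\frac1{m_p}(1,1)$. Here we take the trivial deformation.

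A projective surface with log canonical singularities and big anticanonical class has no local-to-global obstructions to deformations [HP, Proposition 3.1]. We obtain a $\mathbb Q$-Gorenstein deformation of $Y$ whose general fiber $Y_t$ is a log del Pezzo surface with the singularities of $\mathbb P(m)$. It is rational with Euler number three, hence of Picard number one.

If $m=(1,1,1)$, then $Y_t\cong\mathbb P_2$. If $m=(1,1,m_2)$ with $m_2>1$, the minimal resolution has Picard number two and contains a $(-m_2)$-curve. It is therefore a Hirzebruch surface, and $Y_t\cong\mathbb P(m)$. If $m=(1,2,3)$, then $Y_t$ is a sextic del Pezzo surface of type $A_1+A_2$. This surface is unique: its resolution is the blow-up of three infinitely near collinear points of the plane [CT]. Again $Y_t\cong\mathbb P(m)$.

Embed the family by a multiple of the anticanonical class. Choosing a curve in the Hilbert scheme as in Lemma 2.2, we may assume that it is algebraic. We have $\sum a_i=s\,k_0k_1k_2$, so Lemma 2.3 shows that $R(dw)$ is a limit of $R(m)=R(db)$. Passing to the $d$-th Veronese subalgebras gives the assertion. ∎

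## 4. Markov vectors

Call $w\in\mathbb Q_{>0}^{n+1}$ *admissible* if $\sum w_i=n+1$ and $h(w)\prod w_i=1$. The *graph* of $w$ has the indices as vertices, and two indices are joined if the denominators of their entries have a common factor.

**Lemma 4.1.** *A Markov vector $w$ is admissible. If $\ell^e>1$ is the exact power of a prime $\ell$ in $h(w)$, then two entries, lying in one block, have denominator divisible by $\ell^e$, and all other denominators are prime to $\ell$. The weights $h(w)w$ are well formed.*

*Proof.* The first two statements hold for the roots by inspection. They pass to $w$ by Lemma 3.1, because $h(w)$ is the product of the denominators of the blocks.

For a prime dividing $h(w)$, two entries of $h(w)w$ are prime to it. No other prime divides an entry, since the product of the entries is $h(w)^n$. ∎

**Lemma 4.2.** *Every Markov vector can be obtained from a root in such a way that each chosen triple is a connected component of its graph.*

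*Proof.* By Lemma 4.1, a chosen triple fails to be a component only if it has an integral entry $m_pk_p/(d\,k_ik_j)$. Then $k_i=k_j=1$, and $k_p$ equals $1$ or $(m_i+m_j)/m_p$. Going through the table, we see that the triple is either the base or one of
$$(\tfrac12,\tfrac12,2),\qquad(\tfrac13,\tfrac23,3),\qquad(\tfrac14,\tfrac34,4).$$
These three lie in the trees of $(1,1,1)$, $(1,1,2)$ and $(1,1,3)$, respectively.

A triple equal to its base need not be chosen. If the root differs from $\rho_0$, the block arising from its entries $\frac12$ has even denominator. Hence the third triple cannot occur, and the first occurs at most once and only for the root $\rho_0$. In that case we drop it and use the root $\rho_1$. The second triple occurs only for the root $\rho_1$. We drop it and use $\rho_2$. ∎

**Proposition 4.3.** *An admissible mutation $w'$ of a Markov vector $w$ is a Markov vector.*

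*Proof.* Let the mutation be given by $I$, $p$ and $\kappa\ne1$. For a prime $\ell$ with valuation $v$, set $e:=v(h(w))$, $e':=v(h(w'))$ and $f:=v(\kappa)$. Admissibility gives
$$\min_i v(w_i)=-e,\qquad \min_i v(w_i')=-e',\qquad e'=e+(|I|-1)f.$$

We first show $|I|=2$. Choose $\ell$ with $f\ne0$. This step uses only admissibility, so we may exchange $w$ and $w'$ and assume $f>0$. All entries of $w'$ have valuation at least $-e-f$. Thus $e'\le e+f$, which gives $|I|=2$. Write $I=\{i,j\}$ and $J:=\{i,j,p\}$.

Next, let $\ell$ divide the denominator of an entry outside $J$. We claim:

$(*)$ We have $f=0$, and $\ell$ divides no denominator of an entry of $w$ or $w'$ in $J$.

By Lemma 4.1, the entry outside $J$ has valuation $-e<0$. It is also an entry of $w'$, so $e'\ge e$ and $f\ge0$. Exactly one further entry of $w$ has negative valuation. If this were $w_i$ or $w_j$, then $v(w_i+w_j)=-e$ and $v(w_p)\geq0$, giving $f<0$. So $v(w_i),v(w_j)\ge0$.

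Now all entries of $w'$ have valuation at least $-\max(e,f)$. Hence $e+f\le\max(e,f)$, and so $f=0$. Finally, $v(w_p)=v(w_i+w_j)\ge0$. This proves $(*)$.

By $(*)$, the set $J$ is a union of components of the graph of $w$. Present $w$ as in Lemma 4.2. The first four entries of $\rho_3$ form one component. Thus $J$ is a chosen triple, or consists of three integral entries of the root, or of a pair and an integral entry of the root.

In the last two cases, the triple is a base, or $(\frac12,\frac12,2)$, or $(\frac13,\frac23,3)$. A base can be added to the chosen triples. The other two become chosen triples on returning to the root $\rho_0$ or $\rho_1$, respectively. So we may assume that $J$ is a chosen triple.

Suppose that $p$ is not mutable. Then the base of $J$ is $(1,1,3)$ or $(\frac12,\frac12,3)$, and the root is $\rho_2$ or $\rho_3$. Hence $3$ divides a denominator outside $J$. But $\kappa=(k_0^2+k_1^2)/m_2$ has $3$-adic valuation $-1$, contradicting $(*)$.

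So $p$ is mutable and the new triple lies in the same tree. By $(*)$, its denominator is prime to those of the other blocks. ∎

## 5. Proof of the main results

*Proof of Theorem 1.1.* We first treat the roots, using Mori's device [Mo] of adding a variable to an equation. We have
$$R(\tfrac12,\tfrac12,2)=\mathbb C[U,V,Z,Q]/\langle UV-Z^2\rangle,\qquad \deg(U,V,Z,Q)=(1,1,1,2),$$
$$R(\tfrac13,\tfrac23,3)=\mathbb C[U,V,Z,Q]/\langle UV-Z^3\rangle,\qquad \deg(U,V,Z,Q)=(1,2,1,3).$$
The families $UV-Z^k=tQ$, for $k=2,3$, exhibit these as limits of $R(1,1,1)$ and $R(1,1,2)$. By Lemma 2.2, both $R(\rho_1)$ and $R(\rho_2)$ are limits of the standard graded polynomial ring $R(\rho_0)$.

By [DLT], the space $\mathbb P(\rho_3)=\mathbb P(2,12,21,49,126,42,\dots,42)$ is a degeneration of $\mathbb P_n$. So $R(\rho_3)$ is a limit of $R(\rho_0)$ by Lemma 2.3.

Now let $w$ arise from the root $\rho$. By Construction 2.1, each of $R(w)$ and $R(\rho)$ is the tensor product of the algebras of its blocks. Apply Proposition 3.2 and Lemma 2.2 to one chosen triple at a time. This shows that $R(w)$ is a limit of $R(\rho)$, and hence of $R(\rho_0)$. Taking $\operatorname{Proj}$ gives the degeneration. Well formedness is part of Lemma 4.1. ∎

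**Remark 5.1.** Without the coprimality assumption, the same proof applies to the tensor product of the algebras of the blocks. Its $\operatorname{Proj}$ is a fake weighted projective space that is a degeneration of $\mathbb P_n$.

*Proof of Theorem 1.3.* Let $\mathbb P(a)$ be the degeneration. By Lemma 2.3, we have $w=a/h$ with $h\in\mathbb Z$, and $R:=R(w)$ is a limit of $R(\rho_0)$. Here $h=h(w)$ and $R=\mathbb C[T_0,\dots,T_n]^{\mu_h}$. The group $\mu_h$ acts with weights $a_i$ and determinant one.

*The denominators.* Let $\ell^e>1$ be the exact power of a prime $\ell$ in $h$. We claim that $\ell^e$ divides all but at most two of the $a_i$. The argument follows Schlessinger [Sch].

Assume the contrary. Then every element of $\mu_h\setminus\mu_{h/\ell}$ moves at least three coordinates. Set $R':=\mathbb C[T]^{\mu_{h/\ell}}$. The covering $\operatorname{Spec}R'\to\operatorname{Spec}R$ has degree $\ell$. It restricts to an étale covering $W'\to W$ of $\mathbb C^*$-invariant open sets whose complements have codimension at least three. As $R'$ is Cohen–Macaulay, $H^1(W',\mathcal O)=0$.

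Let $\mathcal R$ be the family, pulled back to $\mathbb C[[t]]$. The covering $W'\to W$ extends uniquely and $\mathbb C^*$-equivariantly to every infinitesimal neighborhood of $W$. By the vanishing of $H^1$, the rings of global functions of these extensions are flat deformations of $R'$. Their degreewise limit is a finite graded $\mathcal R$-algebra $\mathcal R'$, flat over $\mathbb C[[t]]$, with special fiber $R'$.

The branch locus is closed and $\mathbb C^*$-invariant. By semicontinuity, it has codimension at least three in the generic fiber as well. The geometric generic fiber of $\operatorname{Spec}\mathcal R'$ is Cohen–Macaulay and regular in codimension one, hence normal. It is connected, because its degree zero part is one-dimensional. We have obtained a connected normal covering of affine space of degree $\ell$ that is étale in codimension one. This contradicts purity of the branch locus and simple connectedness, and the claim follows.

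By well formedness, at least two of the $a_i$ are prime to $\ell$. So exactly two entries of $w$ have $\ell$ in the denominator, both to the power $\ell^e$. Let $k_{ij}$ be the product of the prime powers belonging in this way to the pair $\{i,j\}$. These numbers are pairwise coprime, give the stated denominators, and have product $h$.

*The equations.* The first equation is the normalization. For the others, $R$ has the Hilbert series of the polynomial ring, so Molien's formula yields
$$\frac1h\sum_{g\in\mu_h}\ \prod_{i=0}^n\frac1{1-g^{a_i}\exp(-w_iu)}=\frac1{(1-\exp(-u))^{n+1}}.$$
No element moves exactly one coordinate. The elements moving exactly $T_i$ and $T_j$ are the non-trivial elements of $\mu_{k_{ij}}$, acting with eigenvalues $\zeta,\zeta^{-1}$. Recall that
$$\sum_{\zeta^k=1,\ \zeta\ne1}|1-\zeta|^{-2}=\frac{k^2-1}{12}.$$
Multiplying by $u^{n+1}\exp(-(n+1)u/2)$ and expanding at $u=0$, we obtain
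$$\frac1{h\prod w_i}\Bigl(1-\frac{u^2}{24}\sum_iw_i^2+\frac{u^2}{12}\sum_{i<j}(k_{ij}^2-1)w_iw_j\Bigr)=1-\frac{n+1}{24}u^2+O(u^3).$$
The constant term gives the third equation. The quadratic term, together with $(\sum w_i)^2=(n+1)^2$, gives the second. In particular, $w$ is admissible.

*The supplement.* Suppose that the graph of $w$ consists of disjoint edges and isolated vertices. An edge carries entries $\nu/k$ and $\nu'/k$, where $k\geq 2$. Their sum $\sigma$ is an integer, because $\sum w_i$ is one and the $k_{ij}$ are coprime. The algebra of the edge has generators of degrees $\nu,\nu',\sigma$ and one relation of degree $k\sigma$.

Comparing Hilbert series, we see that the degrees of all generators of $R$ coincide, as a multiset, with the degrees of the relations together with $n+1$ ones. If there is no edge, then $w=\rho_0$.

Otherwise choose an edge with $k\sigma$ maximal. This number exceeds the degrees of the generators of all edges, so it is an integral entry of $w$. The mutation
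$$(\nu/k,\ \nu'/k,\ k\sigma)\ \mapsto\ (\nu,\ \nu',\ \sigma)$$
removes the edge and preserves both the Hilbert series and admissibility. By induction, $w$ is connected to $\rho_0$ by mutations through admissible vectors. Proposition 4.3 shows that $w$ is a Markov vector. Its graph has no component with three or four vertices, so Lemma 4.2 leaves only $\rho_0$, $\rho_1$ and $\rho_2$. ∎

*Proof of Theorem 1.2.* By Theorem 1.3, the vector $w'$ is admissible. Proposition 4.3 gives the assertion. ∎

## References

[CL] J. A. Chen, Y. Lee, *Weighted projective spaces admitting $\mathbb Q$-Gorenstein smoothings to $\mathbb P^3$*, arXiv:2609.37242.

[CGKN] T. Coates, S. Gonshaw, A. Kasprzyk, N. Nabijou, *Mutations of fake weighted projective spaces*, Electron. J. Combin. 21 (2014).

[CT] D. Coray, M. Tsfasman, *Arithmetic on singular Del Pezzo surfaces*, Proc. London Math. Soc. 57 (1988).

[DeV] K. DeVleming, *Moduli of surfaces in $\mathbb P^3$*, Compos. Math. 158 (2022).

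[DLT] K. DeVleming, J. Li, S. Torres, *Weighted projective degenerations of $\mathbb P^n$*, arXiv:2606.21660.

[HP] P. Hacking, Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).

[HS] M. Haiman, B. Sturmfels, *Multigraded Hilbert schemes*, J. Algebraic Geom. 13 (2004).

[HKW] J. Hausen, K. Király, M. Wrobel, *On degenerations of the projective plane*, SIGMA 21 (2025), 042.

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.

[Ma] M. Manetti, *Normal degenerations of the complex projective plane*, J. Reine Angew. Math. 419 (1991).

[MZ] J. Moraga, J. P. Zúñiga, *Degenerations of cluster type varieties*, arXiv:2511.14959.

[Mo] S. Mori, *On a generalization of complete intersections*, J. Math. Kyoto Univ. 15 (1975).

[Sch] M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).
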